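\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

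\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A non-vanishing criterion for mock plectic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F67, 11G05, 11G40, 11R23}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with multiplicative reduction at a prime $p$ inert in an imaginary quadratic field $K$. Let $\cQ^\chi$ be its mock plectic invariant at a ring class character $\chi$ with $L(E/K,\chi,1)=0$. We show, for every $p$ and with no hypothesis on $E[p]$, that if $\cQ^\chi\ne0$ then the $\chi$-Selmer rank is two and $\cQ^\chi$ spans the image of the predicted regulator. When $\chi^2=1$, $p\ge5$ and the mod $p$ representation is surjective, we prove the converse: $\cQ^\chi\neq0$ as soon as the Selmer rank is two and the regulator is non-zero. In this case the non-vanishing conjecture of Darmon--Fornea and Fornea--Gehrmann follows from the finiteness of $p$-primary Shafarevich--Tate groups.
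\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article studies when the mock plectic invariant of an elliptic curve is non-zero. Darmon--Fornea \cite{DF}, building on \cite{BD96}, proposed these invariants as a rank two substitute for Heegner points. Fornea--Gehrmann \cite{FG} proved that their non-vanishing forces Selmer rank two, for the trivial character and under hypotheses on the residual representation. We remove those hypotheses, allow twists, identify the invariant with a regulator, and prove a converse. The resulting criterion is analogous to that of Castella--Hsieh \cite{CH} for generalized Kato classes at good primes.

\begin{assumptions}\label{ass1}
Throughout, $E/\Q$ is an elliptic curve of conductor $N$, and $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ is an imaginary quadratic field of discriminant $D_K$ prime to $N$. We have $N=pN^+N^-$, where
\begin{itemize}
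\item $p\nmid N^+N^-$ is a prime inert in $K$,
\item the prime factors of $N^+$ split in $K$,
\item $N^-$ is a square-free product of an even number of inert primes.
\end{itemize}
Finally, $H_c$ is the ring class field of a conductor $c$ prime to $ND_K$, and $\chi$ is a primitive character of $\Gal(H_c/K)$.
\end{assumptions}

Put $V=V_p(E)$, $a_p=a_p(E)$ and $F=\Q_p(\chi)$, and let $\sigma_p$ generate $\Gal(K_p/\Q_p)$. We write
\[
\Sel:=\rH^1_f(H_c,V)^\chi,\qquad r_p(E/K,\chi):=\dim_F\Sel .
\]
The map $\loc_p^-:=(1-a_p\sigma_p)\circ\loc_p$ sends $\Sel$ to the line $\rH_f^-\subset\rH^1_f(K_p,V)\otimes F$ on which $\sigma_p=-a_p$. The mock plectic invariant $\cQ^\chi$ lies in $\rH^1(H_c,V)^\chi\otimes_F\rH_f^-$, and it is denoted by $\cQ_K$ when $\chi$ is trivial. If $L(E/K,\chi,1)=0$, it is expected \cite[Section 2.3]{FG} to be a value of the regulator
\[
\Reg\colon{\textstyle\bigwedge^2}\Sel\longrightarrow\Sel\otimes_F\rH_f^-,\qquad x\wedge y\mapsto x\otimes\loc_p^-(y)-y\otimes\loc_p^-(x).
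\]
A refinement of these invariants and conjectures is constructed in \cite{For}.

The main theorem of \cite{FG} gives $r_p(E/K)=2$ when $L(E/K,1)=0$ and $\cQ_K\ne0$. It assumes that $p\ge5$, that the representation $\overline\varrho$ on $E[p]$ is surjective, and that $\overline\varrho$ ramifies at each $\ell\mid N^-$ with $\ell^2\equiv1\pmod p$. In Sections \ref{sec2} and \ref{sec3} we show that mock plectic invariants form an Euler system for a self-dual local condition at $p$ different from that of Bloch--Kato. Kolyvagin's method, in the form given by Gross \cite{Gro} and Nekov\'a\v r \cite{Nek}, then applies without any of these hypotheses.

Section \ref{sec4} treats the converse, which was raised in \cite[Section 3.2]{FG}. The results on Kolyvagin's conjecture and the Heegner point main conjecture in \cite{Zha,BCK,Swe} concern good primes, and those in \cite{SZ,Cas} concern primes split in $K$. We argue directly with the derivative $\cQ^\chi$, so that the exceptional zero causes no difficulty. Following Bertolini--Darmon \cite{BD05} and W.~Zhang \cite{Zha}, we raise the level to kill the Selmer group, and then use the cyclotomic main conjecture. Ultraprimes, and the use of newforms congruent to $E$ modulo large powers of $p$, are taken from Sweeting \cite{Swe}. Killing an adjoint Selmer group with auxiliary primes is Ramakrishna's method, as used in \cite{Kha,FKP}. Our comparison of periods follows Ribet--Takahashi \cite{RT} and Pollack--Weston \cite{PW}. We show that the same two primes can kill both Selmer groups. The congruent newforms then have bounded congruence number among the forms new at these primes, and this replaces the usual ramification hypotheses.

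\begin{assumptions}\label{ass2}
For the converse only, we suppose that
\begin{itemize}
\item $\chi^2=1$ (the trivial character is allowed),
\item $p\ge5$ and $\overline\varrho$ is surjective.
\end{itemize}
\end{assumptions}

The second condition is automatic if $p=11$ or $p\ge17$. Indeed, the image of inertia at $p$ contains a split half-Cartan subgroup. A proper image would therefore lie in a Borel subgroup or in the normalizer of a split Cartan subgroup \cite[\S2]{Ser}. Both are excluded for a curve with multiplicative reduction at $p$, by \cite[Corollary 4.4]{Maz} and \cite{BPR}.

\begin{theorem}\label{thmA}
Under Assumptions \ref{ass1}, suppose that $L(E/K,\chi,1)=0$ and $\cQ^\chi\neq0$. Then
\[
r_p(E/K,\chi)=2,\qquad\loc_p^-\neq0,\qquad F\cdot\cQ^\chi=\Reg\big({\textstyle\bigwedge^2}\Sel\big).
\]
\end{theorem}

\begin{theorem}\label{thmB}
Under Assumptions \ref{ass1} and \ref{ass2},
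\[
L(E/K,\chi,1)=0\ \text{ and }\ \cQ^\chi\ne0\qquad\Longleftrightarrow\qquad r_p(E/K,\chi)=2\ \text{ and }\ \loc_p^-\neq0 .
\]
\end{theorem}

If $\chi^2=1$, then $\mathrm{Ind}_K^\Q\chi=\chi_1\oplus\chi_2$ for Dirichlet characters of order at most two. One of the corresponding twists of $E$, say $E^{\rm s}$, has split reduction at $p$, and the other, $E^{\rm ns}$, has non-split reduction. The space $\Sel$ is the sum of their Selmer groups over $\Q$. The condition $\loc_p^-\neq0$ says that localization at $p$ is non-zero on the Selmer group of $E^{\rm ns}$. Thus Theorem \ref{thmA} also gives $\max\{r_p(E^{\rm s}/\Q)+1,\,r_p(E^{\rm ns}/\Q)\}=2$, and it contains the main theorem of \cite{FG}.

\begin{corollary}\label{cor}
Under Assumptions \ref{ass1} and \ref{ass2}, suppose that $L(E/K,\chi,1)=0$.
\begin{enumerate}
\item If $E^{\rm ns}(\Q)$ is infinite, then $\cQ^\chi\ne0$ if and only if $r_p(E/K,\chi)=2$.
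\item If $\Sh(E^{\rm s}/\Q)[p^\infty]$ and $\Sh(E^{\rm ns}/\Q)[p^\infty]$ are finite, then the non-vanishing conjecture of \cite[Section 2.3]{FG} holds:
\[
\cQ^\chi\neq0\quad\Longleftrightarrow\quad\max\big\{\operatorname{rank}E^{\rm s}(\Q)+1,\ \operatorname{rank}E^{\rm ns}(\Q)\big\}=2 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove the converse for $\chi^2\neq1$, for $p\le3$, or for non-surjective $\overline\varrho$ with $p\in\{5,7,13\}$. The constant relating $\cQ^\chi$ to the regulator is $p$-adic, and we do not address its rationality. By Theorem \ref{thmA}, the condition $\loc_p^-\neq0$ is necessary for $\cQ^\chi\ne0$. We do not know how to deduce it from the Selmer ranks alone.
\end{remark}

Theorem \ref{thmB} includes the case where $E^{\rm ns}$ has Selmer rank two over $\Q$. This case lies outside the scope of the converse theorems in rank at most one, including the general one announced in \cite{OAI}.

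\begin{example}
Consider the following triples from the introduction of \cite{FG}:
\[
\big(y^2+xy=x^3-x^2-8x-7,\ \Q(\sqrt{-2}),\ 109\big),\qquad\big(y^2+y=x^3+x^2+x+6,\ \Q(\sqrt{-7}),\ 19\big).
\]
The first curve is split at $p$ and the second is non-split. By the ranks recorded there, in both cases $E^{\rm ns}(\Q)$ has rank two and $E^{\rm s}(\Q)$ is finite. The expected non-vanishing of $\cQ_K$ is therefore equivalent to the finiteness of $\Sh(E/K)[p^\infty]$.
\end{example}

\section{Mock plectic invariants}\label{sec2}

Fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$. Let $\cO$ be the ring of integers of $F$, and put $T=T_p(E)$, $T_\chi=T\otimes\cO(\chi^{-1})$ and $V_\chi=T_\chi[1/p]$. Restriction identifies $\rH^1(K,V_\chi)$ with $\rH^1(H_c,V)^\chi$. A hat denotes $p$-adic completion.

\subsection{Construction}

\subsubsection{CM points.}
Let $X$ be the Shimura curve of level $pN^+$ and discriminant $N^-$, let $J$ be its Jacobian, and let $\varphi\colon J\to E$ be a surjection. Fix a prime $\ell_0\nmid N$. The operator $\theta=T_{\ell_0}-\ell_0-1$ sends divisors to divisors of degree zero, and acts on $E$ by a non-zero integer.

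Let $m$ be a square-free product of inert primes not dividing $cN$. The prime $p$ splits completely in $H_{cm}/K$. The extension $H_{cmp^\infty}/H_{cm}$ is totally ramified above $p$, with group $G=K_p^\times/\Q_p^\times$. Put $G_n=\Gal(H_{cmp^n}/H_{cm})$ and fix a continuous surjection $\eta\colon G\to\Z_p$.

There are CM points $x_n(m)\in X(H_{cmp^n})$ of conductor $cmp^n$, for $n\geq1$, such that the points $P_n(m)=a_p^n\,\varphi(\theta x_n(m))$ satisfy
\begin{equation}\label{vert}
\Tr_{H_{cmp^{n+1}}/H_{cmp^n}}P_{n+1}(m)=P_n(m),\qquad\Tr_{H_{cmp}/H_{cm}}P_1(m)=0.
\end{equation}
For $\ell\mid m$ they also satisfy
\begin{equation}\label{horiz}
\Tr_{H_{cmp^n}/H_{cmp^n/\ell}}P_n(m)=a_\ell(E)P_n(m/\ell),\qquad P_n(m)\equiv\Fr_\ell\,P_n(m/\ell),
\end{equation}
where the congruence holds modulo every prime above $\ell$. See \cite[\S2]{BD96} and \cite[\S4]{Nek}.

\subsubsection{Derivatives.}
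Let $\alpha\in G$ act on $\Lambda=\Z_p[\![Y]\!]$ by $(1+Y)^{\eta(\alpha)}$, and let $L$ be $H_{cm}$ or $K_p$. Suppose that $\mathbf z\in\rH^1(L,T\otimes\Lambda)$ specializes to zero at $Y=0$. Since $\rH^0(L,T)=0$, we have $\mathbf z=Y\mathbf d$ for a unique $\mathbf d$. The \emph{derivative} $\mathbf z'\in\rH^1(L,T)$ is the specialization of $\mathbf d$. Taking derivatives commutes with localization at $p$.

By \eqref{vert} and Shapiro's lemma, the Kummer classes of the $P_n(m)$ define such a class over $H_{cm}$. Let $\cQ(m)\in\rH^1(H_{cm},T)$ be its derivative. Expanding modulo $(p^k,Y^2)$ shows that, for $n$ large with respect to $k$,
\begin{equation}\label{kolder}
\mathrm{res}_{H_{cmp^n}}\cQ(m)\equiv\pm\,\mathrm{Kum}\big(R_n(m)\big)\pmod{p^k},\qquad R_n(m):=\sum_{\alpha\in G_n}\eta(\alpha)\,\alpha P_n(m).
\end{equation}
Here $\eta(\alpha)$ is a fixed integer representing its class modulo $p^k$. We set
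\[
\cQ:=\mathrm{cor}_{H_c/K}\,\cQ(1)\in\rH^1(K,T_\chi).
\]
Comparing \eqref{kolder} with \cite[Sections 2.2.4 and 2.2.5]{FG} gives $\cQ^\chi=\cQ\otimes\omega$ for a basis $\omega$ of $\rH_f^-$. The passage to Galois cohomology in \cite{FG} assumes that $\overline\varrho$ is surjective. In general we take this formula as the definition of $\cQ^\chi$, since non-zero scalars do not affect our statements.

\subsubsection{Other newforms.}\label{other}
Let $N'$ be $N$ or $N\ell_1\ell_2$, where $\ell_1,\ell_2\nmid cN$ are distinct inert primes. Let $X'$ be the Shimura curve of level $pN^+$ and discriminant $N'/pN^+$, with Jacobian $J'$ and a compatible family of CM points $x'_n$ of conductor $cp^n$. Let $g\in S_2(\Gamma_0(N'))$ be a newform with coefficients in $\Z_p$. Let $\pi\colon T_p(J')\to T_g$ be a non-zero Hecke and Galois equivariant map to a lattice in its Galois representation.

Over $K_p$ the lattice $T_g$ is an extension of $\Z_p$ by $\Z_p(1)$, with class $q_g\in\widehat\Q_p^\times$ of non-zero valuation. Applying the construction above to the classes $a_p(g)^n\pi(\mathrm{Kum}(\theta x_n'))$ gives
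\[
\cQ_g\in\rH^1\big(K,T_g\otimes\cO(\chi^{-1})\big),
\]
and the analogue of \eqref{kolder} holds. For the newform of $E$ we recover $\cQ$, and we write $q_E$ for $q_g$.

\subsection{Behaviour at $p$}

The quotient $T_g\to\Z_p$ induces the residue map
\[
\partial\colon\rH^1(K_p,T_g)\to\rH^1(K_p,\Z_p)=\Hom(K_p^\times,\Z_p).
\]

\begin{lemma}\label{residue}
Suppose that $\mathbf u\in\rH^1(K_p,\Lambda(1))$ specializes to $q_g^b$ with $b\in\Z_p$. Then its image $\mathbf z\in\rH^1(K_p,T_g\otimes\Lambda)$ specializes to zero, and $\partial\mathbf z'=\pm b\eta$.
\end{lemma}

\begin{proof}
Let $f\in T_g$ lift $1\in\Z_p$. We can represent $\pm\mathbf u$ by a cocycle congruent modulo $Y$ to $\sigma\mapsto b(\sigma-1)f$. Subtracting the coboundary of $bf\otimes1$ gives a cocycle divisible by $Y$. Its image in $\Lambda$ is $-b((1+Y)^{\eta(\sigma)}-1)$. Now divide by $Y$ and set $Y=0$.
\end{proof}

\subsubsection{The transverse condition.}
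Write $\rH^1(K_p,V)\otimes F=\rH^+\oplus\rH^-$, where $\sigma_p=\pm a_p$ on $\rH^\pm$. These are orthogonal non-degenerate planes for the Tate pairing, which is symmetric. The Bloch--Kato subspace is $\rH_f=\rH_f^+\oplus\rH_f^-$, where $\rH_f^\pm$ are isotropic lines. By Tate uniformization, $\rH_f=\ker\partial$ is spanned by the image of $K_p^\times$, and $\rH_f^+$ by that of $\Q_p^\times$. The pairing of $x$ with the image of $u\in K_p^\times$ is $\pm(\partial x)(u)$. Since $\eta$ is non-zero and trivial on $\Q_p^\times$, we obtain
\begin{equation}\label{pairp}
\partial x\in F^\times\eta,\quad s\in\rH_f\setminus\rH_f^+\qquad\Longrightarrow\qquad\langle x,s\rangle\neq0 .
\end{equation}
The plane $\rH^-$ contains exactly one isotropic line $\rH^-_\tr$ other than $\rH_f^-$. Put $\rH_\tr:=\rH_f^+\oplus\rH_\tr^-$.

\begin{proposition}\label{transverse}
The localization of $\cQ(m)$ at every prime above $p$ lies in $\rH_\tr$.
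\end{proposition}

\begin{proof}
Let $\mathbf U\subset\rH^1(K_p,T\otimes\Lambda)$ be the image of $\rH^1(K_p,\Lambda(1))$. Let $D$ be the $F$-span of the derivatives of those elements of $\mathbf U$ that specialize to zero. By Tate uniformization and compactness, the Kummer classes of a norm-compatible family of local points define an element of $\mathbf U$. It therefore suffices to show that $D=\rH_\tr$.

The $\Lambda$-valued sesquilinear Tate pairing vanishes on $\mathbf U$. As $\Lambda$ is a domain, it also vanishes on $\{\mathbf d:Y\mathbf d\in\mathbf U\}$. Hence $D$ is isotropic. It is stable under $\sigma_p$, because the local tower is Galois over $\Q_p$.

The elements of $\Q_p^\times$ are universal norms in the tower, so they lift to $\rH^1(K_p,\Lambda(1))$. Multiplying these lifts by $Y$ shows that $\rH_f^+\subset D$, and so $D\cap\rH^+=\rH_f^+$. Lemma \ref{residue}, applied to a lift of $q_E$, shows that $D\not\subset\rH_f$. Thus $D\cap\rH^-$ is an isotropic line different from $\rH_f^-$.
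\end{proof}

\subsubsection{Residues and toric periods.}\label{toric}
Keep the notation of \S\ref{other}. The supersingular points of $X'$ modulo $p$ form the Shimura set $S'$ of level $N^+$ and discriminant $N'/N^+$. The module $\Z[S']$ carries the diagonal pairing for which $\langle s,s\rangle$ is half the number of units of the order attached to $s$. These weights are divisible by no prime larger than $3$.

The degree zero part $\Z[S']^0$ is the character group of $J'$ at $p$, with its monodromy pairing. The toric part of $T_p(J')$ is $\Hom(\Z[S']^0,\Z_p(1))$. The map $\pi$ sends it to $\Z_p(1)\subset T_g$, by evaluation at a non-zero $g$-eigenvector $z_\pi\in\Z_p[S']^0$.

The reduction of $x_1'$ is a Gross point $s_1$ of conductor $c$. Put
\[
\mathcal P_\chi(z)=\sum_{\sigma\in\Gal(H_c/K)}\chi^{-1}(\sigma)\langle z,\sigma s_1\rangle .
\]
For a real $g$-eigenvector $z\neq0$, Gross' formula \cite[Theorem 1.2]{CST} reads
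\begin{equation}\label{gross}
L(g/K,\chi,1)=\frac{8\pi^2(g,g)}{c\sqrt{|D_K|}}\cdot\frac{|\mathcal P_\chi(z)|^2}{\langle z,z\rangle},\qquad(g,g)=\int_{X_0(N')}|g|^2\,dx\,dy .
\end{equation}
The next statement is a form of the main construction of \cite{BD97}.

\begin{proposition}\label{resformula}
We have $\partial\loc_p\cQ_g=b\eta$, where $b\in\cO$ satisfies
\[
b\cdot\ord(q_g)=\pm\big(a_{\ell_0}(g)-\ell_0-1\big)\,\mathcal P_\chi(z_\pi).
\]
\end{proposition}

\begin{proof}
Let $L_n$ be the completion of $H_{cp^n}$ at the chosen prime above $p$. It is totally ramified over $K_p$, of degree $e_n=(p+1)p^{n-1}$. The map $\pi$ factors through the $p$-new quotient of $J'$, which has split toric reduction over $K_p$. By the uniformization of this quotient, for $y\in J'(L_n)$ the class $\pi(\mathrm{Kum}(y))$ comes from some $u\in\widehat L_n^\times$, unique modulo $q_g^{\Z_p}$. Moreover, $\ord_{L_n}(u)$ modulo $e_n$ is the value at $z_\pi$ of the image of $y$ in the component group
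\[
\Hom(\Z[S']^0,\Z)\big/e_n\Z[S']^0 .
\]

The point $x_n'$ is a quasi-canonical lifting of level $n$ of its reduction $s_n$. It lies in the annulus of $s_n$, at a fraction $1/e_n$ of its length from a fixed one of the two components of the special fibre. The same holds for all points of $\theta x'_n$. Hence the image of $\theta x'_n$ in the component group is $\pm\langle\,\cdot\,,\theta s_n\rangle$. This is proved in \cite[\S\S2--3 and Appendix]{BD97}, by an argument that is local at $p$ and does not depend on the tame level. The point $s_{n+1}$ is the Frobenius conjugate of $s_n$, so $a_p(g)^n\langle z_\pi,s_n\rangle$ is independent of $n$.

By compactness, the classes $a_p(g)^n\pi(\mathrm{Kum}(\theta x_n'))$ come from a norm-compatible sequence $u_n\in\widehat L_n^\times$. Its norm to $K_p$ is of the form $q_g^{b_1}$, by the analogue of \eqref{vert}. In a totally ramified tower the norm preserves normalized valuations. Letting $n\to\infty$ gives $b_1\ord(q_g)=\pm\langle z_\pi,\theta s_1\rangle$. The same holds, with the same sign, for all conjugates of the family $x_n'$. We conclude by applying Lemma \ref{residue} and summing against $\chi^{-1}$.
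\end{proof}

\subsection{Selmer groups}

Put $W=\mathrm{Ind}_K^\Q V_\chi$. We identify the cohomology of $W$ over $\Q$ with that of $V_\chi$ over $K$. Complex conjugation $\tau$ exchanges $V_\chi$ with its Kummer dual $V_{\chi^{-1}}$, so $W$ is self-dual. The resulting pairing at $p$ is $\langle x,\sigma_py\rangle$, up to a root of unity. It leaves $\rH^+$ and $\rH^-$ orthogonal, has the same isotropic lines in each of them, and still satisfies \eqref{pairp}. At primes different from $p$ the local cohomology of $W$ vanishes.

The curve $E$ has no complex multiplication, so the image of $G_\Q$ in $\mathrm{GL}(T)$ is open \cite{Ser}. Hence $W$ is absolutely irreducible if $\chi^2\neq1$. Otherwise it is the sum of the non-isomorphic self-dual representations $V_j=V\otimes\chi_j$, for $j=1,2$.

Let $\Sel_\tr\subset\rH^1(\Q,W)$ be defined by the condition $\rH_\tr$ at $p$. Propositions \ref{transverse} and \ref{resformula}, together with \eqref{gross}, give
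\begin{equation}\label{selmercrit}
\cQ\in\Sel_\tr,\qquad\text{and}\qquad\cQ\in\Sel\iff L(E/K,\chi,1)=0.
\end{equation}
For surjective $\overline\varrho$, the equivalence is in \cite[Section 2.2.5]{FG}.

\begin{lemma}\label{dichotomy}
If $\loc_p^-\neq0$ on $\Sel$, then $\Sel_\tr=\ker(\loc_p^-)$. Otherwise $\Sel$ is a subspace of codimension one of $\Sel_\tr$.
\end{lemma}

\begin{proof}
By Poitou--Tate duality, the image of global cohomology in $\rH^+\oplus\rH^-$ is its own orthogonal complement. Its intersection with $(\rH_f^+)^\perp=\rH_f^+\oplus\rH^-$ therefore projects onto an isotropic line of $\rH^-$. This line is $\rH_f^-$ or $\rH_\tr^-$, which gives the two cases.
\end{proof}

\section{The Euler system}\label{sec3}

\subsection{Ultraprimes}

We use the formalism of \cite[\S2]{Swe} to discard bounded error terms. Fix a non-principal ultrafilter $\mathfrak U$ on the positive integers. ``Almost all $k$'' means all $k$ in some member of $\mathfrak U$. Let $\Sigma_0$ be the set of places dividing $cND_K\infty$.

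An \emph{ultraprime of type} $\gamma\in G_\Q$ is a sequence $\bl=(\ell_k)$ of primes $\ell_k>k$ outside $\Sigma_0$, together with Frobenius elements that agree with $\gamma$ on $H_c(E[p^k])$. Let $\Sigma$ be a finite set of termwise distinct ultraprimes, and let $\Sigma_k$ be the set of their $k$-th terms. Let $U$ be $W$, a summand of $W$, the adjoint representation $A=\mathrm{ad}^0V\otimes F$, or $A(1)$. For a stable lattice $M\subset U$ put
\[
\pH^1_\Sigma(M)=\varprojlim_j\ \prod_{\mathfrak U}\rH^1\big(G_{\Q,\Sigma_0\cup\Sigma_k},M/p^j\big),\qquad\pH^1_\Sigma(U)=\pH^1_\Sigma(M)[1/p],
\]
where $\prod_{\mathfrak U}$ is the ultraproduct over $k$. An element of $\pH^1_\Sigma(M)$ is represented by classes $x_k$ with coefficients in $M/p^{j_k}$, where $j_k\le k$ tends to infinity along $\mathfrak U$. The local groups $\pH^1(\Q_{\bl},U)$ are defined in the same way.

For fixed $j$ the groups involved have bounded order, so exact sequences and dualities pass to the limit. In particular:
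\begin{itemize}
\item The module $\pH^1_\Sigma(M)$ is finitely generated, and torsion-free if $\rH^0(\Q,M/p)=0$. The classes unramified on $\Sigma$ form the usual group $\rH^1(G_{\Q,\Sigma_0},M)$.
\item If $\bl$ has type $\gamma$, the unramified subspace of $\pH^1(\Q_{\bl},U)$ is $U/(\gamma-1)U$, and the quotient by it is $U(-1)^{\gamma=1}$.
\item Local duality holds, and the unramified subspaces are exact annihilators. Global reciprocity and Poitou--Tate duality hold for $\Sigma_0\cup\Sigma$.
\end{itemize}

\begin{lemma}\label{cheb}
Let $U_1,\dots,U_r$ be pairwise non-isomorphic irreducible representations from the list above. Let $B_i\subset\pH^1_\Sigma(U_i)$ be subspaces, and let $\gamma\in G_\Q$. As $\bl$ runs over the ultraprimes of type $\gamma$ distinct from those in $\Sigma$, the maps $\loc_{\bl}$ form a Zariski dense subset of
\[
\bigoplus_i\Hom_F\big(B_i,\,U_i/(\gamma-1)U_i\big).
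\]
\end{lemma}

\begin{proof}
Put $L=H_c(E[p^\infty])$. The group $\Gal(L/\Q)$ has Lie algebra $\mathfrak{gl}_2$, and $U_i$ has no $\mathfrak{sl}_2$-invariants. By Lazard's theorem its cohomology with coefficients in $U_i$ vanishes. Hence, for a lattice $M\subset U_i$, the groups $\rH^1(L/\Q,M/p^j)$ are killed by a power of $p$ independent of $j$.

Represent a basis of each $B_i$ by sequences of cocycles $x=(x_k)$. For a sequence $\mathbf h=(h_k)$ in $G_L$ put $x(\mathbf h)=\lim_{\mathfrak U}x_k(h_k)$. This defines a $G_\Q$-equivariant homomorphism
\[
\mathrm{ev}\colon{\textstyle\prod_k}\,G_L\longrightarrow\bigoplus_i\Hom_F(B_i,U_i).
\]
By the first paragraph, no non-zero $x\in B_i$ vanishes on all $\mathbf h$. The $U_i$ are absolutely irreducible and distinct, so every subrepresentation of the target has the form $\bigoplus_i\Hom_F(B_i/B_i',U_i)$. Thus the image of $\mathrm{ev}$ spans the target. Being a subgroup, it is Zariski dense.

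Given $\mathbf h$, choose by Chebotarev's theorem a large prime $\ell_k$ whose Frobenius agrees with $h_k\gamma$ on a finite Galois extension containing $H_c(E[p^k])$ through which the cocycles $x_k$ factor. Then $\loc_{\bl}(x)=x(\mathbf h)+\lim_{\mathfrak U}x_k(\gamma)$ modulo $(\gamma-1)U_i$. The second term does not depend on $\mathbf h$, and the lemma follows.
\end{proof}

\subsection{Derived classes}

At an ultraprime of type $\tau$, the unramified subspace $W/(\tau-1)W$ is a plane. Evaluation of cocycles of $G_K$ at $\Fr_\ell^2$ identifies it with $V_\chi$.

\begin{proposition}\label{derived}
For every finite set $\Sigma$ of ultraprimes of type $\tau$ there is a class $\kappa_\Sigma\in\pH^1_\Sigma(W)$, such that the following hold.
\begin{enumerate}
\item The class $\kappa_\emptyset$ is $\cQ$ times a non-zero constant, and $\loc_p\kappa_\Sigma\in\rH_\tr$.
\item Let $\bl\notin\Sigma$ have type $\tau$. Then $\kappa_{\Sigma\cup\{\bl\}}$ is ramified at $\bl$ if and only if $\loc_{\bl}\kappa_\Sigma\ne0$.
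\item If moreover $s\in\Sel_\tr$ is locally trivial on $\Sigma$, then $\loc_{\bl}\kappa_\Sigma$ and $\loc_{\bl}s$ are linearly dependent.
\end{enumerate}
\end{proposition}

\begin{proof}
By the open image theorem, some power $p^\nu$ kills $E(K^{\rm ab})[p^\infty]$. Fix $k$, let $m$ be the product of the primes in $\Sigma_k$, and let $n$ be large. For $\ell\mid m$, the integers $\ell+1$ and $a_\ell=a_\ell(E)$ are divisible by $p^k$. Let $\sigma_\ell$ be an element of inertia at $\ell$ that generates $\Gal(H_{cmp^n}/H_{cmp^n/\ell})$. Put $D_\ell=\sum_{i=1}^\ell i\sigma_\ell^i$ and $D_m=\prod_{\ell\mid m}D_\ell$, and define
\[
y_m=\sum_\sigma\sigma\big(D_mR_n(m)\otimes1\big)\in E(H_{cmp^n})\otimes\cO(\chi^{-1}),
\]
where $\sigma$ runs over fixed lifts to $G_K$ of the elements of $\Gal(H_c/K)$.

By \eqref{vert}, \eqref{horiz} and the identity $(\sigma_\ell-1)D_\ell=\ell+1-\Tr_\ell$, the element $y_m$ is $G_K$-invariant modulo $p^k$. Write $(\sigma-1)y_m=p^kz_\sigma$ with $z_\sigma$ defined over $H_{cmp^n}$, and $y_m=p^k\tilde y_m$ with $\tilde y_m$ defined over $\overline\Q$. The element $p^\nu z_\sigma$ is uniquely determined, so
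\[
\kappa_m(\sigma)=p^\nu\big((\sigma-1)\tilde y_m-z_\sigma\big)
\]
is a cocycle with values in $T_\chi/p^k$. It is unramified outside $\Sigma_0\cup\Sigma_k$. As $k$ varies, these cocycles define $\kappa_\Sigma$.

The kernel of restriction to $H_{cmp^n}$ from any subfield containing $K$ is killed by $p^\nu$. So \eqref{kolder} gives $p^\nu\kappa_1=\pm p^{2\nu}\cQ$ and
\[
p^\nu\,\mathrm{res}_{H_{cm}}\kappa_m=\pm p^{2\nu}\sum_\sigma\chi^{-1}(\sigma)\,\sigma D_m\cQ(m)
\]
modulo $p^k$. Since $p$ splits completely in $H_{cm}/K$, claim (1) follows from Proposition \ref{transverse}.

Now let $\ell$ be the $k$-th term of $\bl$, and reduce modulo the chosen prime above it. By \eqref{horiz} and the relation $\Fr_\ell^2-a_\ell\Fr_\ell+\ell=0$,
\begin{align*}
\kappa_{m\ell}(\sigma_\ell)&=-p^\nu\big((\ell+1)\Fr_\ell-a_\ell\big)\tilde y_m\\
&=-\ell\,\Fr_\ell^{-1}\,p^\nu(\Fr_\ell^2-1)\tilde y_m=\tau\,\kappa_m(\Fr_\ell^2),
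\end{align*}
where $\tau$ acts through $E[p^k]$. This proves (2).

The local pairing of $\kappa_{m\ell}$ with an unramified class $s$ is, up to a unit, the Weil pairing of $\kappa_{m\ell}(\sigma_\ell)$ with $\tau s(\Fr_\ell^2)$. By the last display it is a unit times $\kappa_m(\Fr_\ell^2)\wedge s(\Fr_\ell^2)$. Under the hypothesis of (3), all other local pairings of $\kappa_{\Sigma\cup\{\bl\}}$ with $s$ vanish. Global reciprocity gives (3).
\end{proof}

\subsection{Bounding the Selmer group}

\begin{theorem}\label{rankone}
If $\cQ\ne0$ in $\rH^1(K,V_\chi)$, then $\Sel_\tr=F\cdot\cQ$.
\end{theorem}

\begin{proof}
Suppose first that $W$ is irreducible. If $s\in\Sel_\tr$ were independent of $\cQ$, Lemma \ref{cheb} would give an ultraprime of type $\tau$ at which the two classes remain independent. This contradicts Proposition \ref{derived}(3).

Now let $W=V_1\oplus V_2$. As $\rH_\tr$ is stable under $\sigma_p$, the space $\Sel_\tr$ decomposes accordingly as $B_1\oplus B_2$. The plane $W/(\tau-1)W$ is the sum of the two lines $V_j/(\tau-1)V_j$. We may assume that $\cQ$ has non-zero first component. If $0\neq s\in B_2$, Lemma \ref{cheb} again makes $\cQ$ and $s$ locally independent. Hence $B_2=0$ and $\cQ\in B_1$.

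Choose $\bl$ of type $\tau$ with $\loc_{\bl}\cQ\neq0$. Then $\kappa_{\{\bl\}}$ is ramified at $\bl$. By global reciprocity its first component is orthogonal at $\bl$ to $\loc_{\bl}\cQ$, which spans the unramified line of $V_1$. The first component is thus unramified at $\bl$, and so the second component is non-zero.

If $\dim B_1\ge2$, choose $0\ne s\in B_1$ with $\loc_{\bl}s=0$. By Lemma \ref{cheb} there is $\bl'$ of type $\tau$ at which both $s$ and the second component of $\kappa_{\{\bl\}}$ are non-zero. This contradicts Proposition \ref{derived}(3) for $\Sigma=\{\bl\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{rankone} and \eqref{selmercrit}, we have $\Sel_\tr=F\cdot\cQ\subset\Sel$. The second case of Lemma \ref{dichotomy} is therefore impossible. Hence $\loc_p^-\ne0$ and its kernel is $F\cdot\cQ$, so $\dim\Sel=2$. If $\cQ,y$ is a basis of $\Sel$, then $\Reg(\cQ\wedge y)=\cQ\otimes\loc_p^-(y)$ is a non-zero multiple of $\cQ^\chi$.
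\end{proof}

\section{Level raising and Iwasawa theory}\label{sec4}

From now on Assumptions \ref{ass2} are in force, so $F=\Q_p$. We choose $\ell_0$ with $a_{\ell_0}(E)\not\equiv\ell_0+1\pmod p$. After replacing $E$ by an isogenous curve, we may assume that $\varphi$ has connected kernel. These choices only rescale $\cQ$. We write $v$ for the valuation of $\Q_p$. Except in the proofs of Theorem \ref{thmB} and Corollary \ref{cor}, we also assume that
\begin{equation}\label{hyp}
\dim\Sel=2\qquad\text{and}\qquad\loc_p^-\neq0 .
\end{equation}

\subsection{Admissible ultraprimes}

Since $p\ge5$, the group $G_\Q$ surjects onto $\mathrm{GL}(T)$, and $G_{\Q^{\rm ab}}$ onto $\mathrm{SL}(T)$. Moreover $K\not\subset\Q(\mu_{p^\infty})$. So there are $\gamma_+,\gamma_-\in G_\Q\setminus G_K$ which agree on $\Q^{\rm ab}$ and act on $T$ by $\pm\mathrm{diag}(2,1)$. An ultraprime of type $\gamma_\epsilon$ is called \emph{admissible of sign} $\epsilon$.

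At such an ultraprime the local cohomology of $V_j$ vanishes unless $\chi_j(\gamma_\epsilon)=\epsilon$, which happens for exactly one $j$. For that $j$ it is the direct sum of the unramified line and an \emph{ordinary} line, namely the cohomology of the $2$-eigenline of $\gamma_\epsilon$. The elements $\gamma_\pm$ act in the same way on $A$, with eigenvalues $2,1,1/2$. So the local cohomology of each of $A$ and $A(1)$ is likewise the sum of an unramified and an ordinary line.

We have $\rH^1_f(\Q,A)=0$, as for every elliptic curve without complex multiplication \cite{NT}. The Euler characteristic formula then gives $\rH^1_f(\Q,A(1))=0$. For $\ell\ne p$ we have $\rH^0(\Q_\ell,A(1))=0$, and Frobenius has no invariants in $D_{\rm cris}(A(1))$. Therefore
\begin{equation}\label{generic}
\rH^1_f(\Q_\ell,A)=\rH^1(\Q_\ell,A)\quad(\ell\ne p),\qquad\rH^1_f(\Q_p,A)=\rH^1_g(\Q_p,A).
\end{equation}

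\begin{proposition}\label{choice}
There is a pair $\Sigma=\{\bl_1,\bl_2\}$ of admissible ultraprimes with the following properties.
\begin{enumerate}
\item The kernel of $\loc_{\bl_1}$ on $\Sel$ is spanned by a class $s$ with $\loc_p^-s\ne0$ and $\loc_{\bl_2}s\neq0$.
\item No non-zero class of $\pH^1_\Sigma(A)$ lies in $\rH^1_f$ at $p$ and is ordinary at $\bl_1$ and $\bl_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix coordinates on the lines $A/(\gamma_\pm-1)$ and $A(1)/(\gamma_\pm-1)$. Let $\bl$ be admissible. By Poitou--Tate duality and the vanishing above, there is a unique $x_{\bl}\in\pH^1_{\{\bl\}}(A)$ which satisfies the Bloch--Kato conditions away from $\bl$, and whose pairing at $\bl$ with an unramified class is the coordinate of that class. Define $y_{\bl}\in\pH^1_{\{\bl\}}(A(1))$ in the same way.

Let $a(\bl,\bl')$ and $b(\bl,\bl')$ be the coordinates of the unramified components of $\loc_{\bl'}x_{\bl}$ and $\loc_{\bl'}y_{\bl}$. For $\bl\neq\bl'$, reciprocity applied to $x_{\bl'}$ and $y_{\bl}$ gives $a(\bl',\bl)=-b(\bl,\bl')$. By \eqref{generic}, a class as in (2) is a linear combination of $x_{\bl_1}$ and $x_{\bl_2}$. Thus (2) is equivalent to
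\begin{equation}\label{det}
a(\bl_1,\bl_1)\,a(\bl_2,\bl_2)+a(\bl_1,\bl_2)\,b(\bl_1,\bl_2)\ne0 .
\end{equation}
Lemma \ref{cheb} does not control the diagonal terms, so we use two candidates for $\bl_1$.

By Lemma \ref{cheb} there are distinct admissible $\bl,\bl'$ of the same sign at which a generator of $\ker(\loc_p^-)$ is non-zero. The kernels of $\loc_{\bl}$ and $\loc_{\bl'}$ on $\Sel$ are then spanned by classes $s,s'$ on which $\loc_p^-$ does not vanish. Both maps kill the same summand of $\Sel=\rH^1_f(\Q,V_1)\oplus\rH^1_f(\Q,V_2)$. If this summand is non-zero it contains $s$ and $s'$, and otherwise the other summand does. Choose the sign of $\bl_2$ to correspond to the summand containing $s$ and $s'$.

Apply Lemma \ref{cheb} to this summand and to the planes spanned by $x_{\bl},x_{\bl'}$ and by $y_{\bl},y_{\bl'}$. We find $\bl_2$ at which $s$ and $s'$ are non-zero, and for which
\[
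e=a(\bl,\bl_2)\,b(\bl,\bl_2)\qquad\text{and}\qquad e'=a(\bl',\bl_2)\,b(\bl',\bl_2)
\]
are non-zero. If $a(\bl,\bl)$ or $a(\bl',\bl')$ vanishes, the corresponding candidate satisfies \eqref{det}. Otherwise we require in addition that $e/a(\bl,\bl)\neq e'/a(\bl',\bl')$. One of these two numbers differs from $-a(\bl_2,\bl_2)$, and the corresponding candidate satisfies \eqref{det}.
\end{proof}

\subsection{The converse theorem}

Fix $\bl_1,\bl_2$ as in Proposition \ref{choice}, with signs $\epsilon_1,\epsilon_2$. We write $\ell_1,\ell_2$ for their $k$-th terms and put $N'=N\ell_1\ell_2$. All statements below are meant for almost all $k$, and $O(1)$ denotes a quantity bounded independently of $k$.

In the polynomial ring $\Z_p[T_\ell:\ell\nmid N']$ let $\cI=(p^k,\,T_\ell-a_\ell(E))$, and let $\m$ be the maximal ideal containing $\cI$. Let $J''$ be the Jacobian of the Shimura curve of level $N$ and discriminant $\ell_1\ell_2$. Let $\TT$ be the image of the polynomial ring in $\mathrm{End}(T_p(J'')_\m)$. It is reduced, finite and flat over $\Z_p$. By Jacquet--Langlands it acts on $T_p(J')_\m$ and on $\Z_p[S']_\m$.

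We deduce Theorem \ref{thmB} from three propositions, whose proofs occupy the remaining subsections.

\begin{proposition}\label{lift}
There are a constant $C$ and a newform $g=g_k$ of level $N'$, given by a homomorphism $\lambda\colon\TT\to\Z_p$, such that:
\begin{enumerate}
\item $T_g/p^{k-C}\cong T/p^{k-C}$, $a_{\ell_i}(g)=\epsilon_i$, and $a_\ell(g)=a_\ell(E)$ for $\ell\mid N$;
\item some $\mathbf e\in\TT$ satisfies $\mathbf e\cdot\ker\lambda=0$ and $\lambda(\mathbf e)=p^C$.
\end{enumerate}
\end{proposition}

The lattice $T_g$ is unique up to homothety, so we can define $\cQ_g$ with a surjective map $\pi$.

\begin{proposition}\label{recip}
Suppose that $\cQ=0$. Then, for a suitable family $x'_n$, the reduction of $\cQ_g$ modulo $p^{k-O(1)}$ is unramified at $\ell_2$.
\end{proposition}

\begin{proposition}\label{bounded}
For any family $x'_n$ we have $\partial\loc_p\cQ_g=b\eta$ with $v(b)=O(1)$.
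\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}]
One implication is contained in Theorem \ref{thmA}. Assume \eqref{hyp}, and suppose that $\cQ^\chi=0$. Then $\cQ=0$, because $\rH^1(K,T_\chi)$ is torsion-free.

By Proposition \ref{lift}(1) the classes $\cQ_{g_k}$ define a class $\cQ'\in\pH^1_\Sigma(W)$. Pair it with the class $s$ of Proposition \ref{choice}. The local term at $\bl_1$ vanishes because $\loc_{\bl_1}s=0$. The term at $\bl_2$ vanishes because both classes are unramified there, by Proposition \ref{recip}. By Proposition \ref{bounded}, $\partial\loc_p\cQ'$ is a non-zero multiple of $\eta$. So the term at $p$ is non-zero, by \eqref{pairp}. This contradicts global reciprocity, and hence $\cQ^\chi\neq0$.

Finally, $\cQ\in\Sel_\tr\subset\Sel$ by Lemma \ref{dichotomy}. Thus $L(E/K,\chi,1)=0$ by \eqref{selmercrit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
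A point of infinite order of $E^{\rm ns}(\Q)$ has non-zero image in $\widehat{E^{\rm ns}(\Q_p)}\otimes\Q_p$. This gives (1). In (2), ranks and Selmer ranks agree. So Theorem \ref{thmB} says that $\cQ^\chi\neq0$ exactly when the ranks of $(E^{\rm s},E^{\rm ns})$ are $(1,1)$ or $(0,2)$. The product of the two root numbers is $+1$, so the sum of the ranks is even by the $p$-parity theorem \cite{DD}. These two pairs are therefore the only ones for which the maximum equals $2$.
\end{proof}

\subsection{Level raising}

\subsubsection{Reduction at the auxiliary primes.}
Let $S$ be the Shimura set of level $pN^+$ and discriminant $N^-\ell_1$. Since $\m$ is not Eisenstein, degree conditions disappear after localizing at $\m$. We recall three facts from \cite[\S\S5, 8, 9]{BD05}; see also \cite[Sections 3.3 and 3.4]{FG}. None of them involves multiplicity one.

\begin{itemize}
\item[(R1)] The set $S$ is the set of supersingular points of $X$ modulo $\ell_1$. The induced map $\Z_p[S]_\m\to(J(\F_{\ell_1^2})\otimes\Z_p)_\m$ is surjective.
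\item[(R2)] By \v Cerednik--Drinfeld, the dual graph of $X'$ over $K_{\ell_2}$ is bipartite, with vertex set $S\sqcup S$ and adjacency operator $T_{\ell_2}$.
\item[(R3)] The points $x_n=x_n(1)$ reduce modulo $\ell_1$ to Gross points of conductor $cp^n$ on $S$. The family $x_n'$ can be chosen so that, for all $\sigma\in G_K$, the point $\sigma x_n'$ specializes at $\ell_2$ to the reduction of $\sigma x_n$, taken in a fixed copy of $S$.
\end{itemize}

The surjectivity in (R1) follows from Ihara's lemma as in \cite[Proposition 9.2]{BD05}. Ihara's lemma is the injectivity of the degeneracy map at $\ell_1$ on $\rH^1(X,\F_p)_\m^2$. It holds by \cite{Rib84} if $N^-=1$. If $N^->1$ it holds by \cite[Theorem 1.1]{MS}, because the image of $\overline\varrho$ contains $\mathrm{SL}_2(\F_p)$. Fact (R3) expresses that, in the adelic description of CM points, both specialization maps preserve the components away from the prime of specialization.

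Composing (R1) with $\varphi$ gives a surjection
\begin{equation}\label{xi}
\xi\colon\Z_p[S]/\cI\longrightarrow E(\F_{\ell_1^2})/p^k=\rH^1_{\rm ur}(K_{\ell_1},E[p^k])\cong\Z/p^k .
\end{equation}
Let $\Phi$ be the $p$-part of the component group of $J'$ over $K_{\ell_2}$. The edge lengths in (R2) are prime to $p$. So $\Phi_\m$ is the cokernel of the Laplacian
$\left(\begin{smallmatrix}\ell_2+1&-T_{\ell_2}\\-T_{\ell_2}&\ell_2+1\end{smallmatrix}\right)$
on $\Z_p[S]_\m^2$. By Chebotarev's theorem, $T_{\ell_2}$ acts on $\Z_p[S]/\cI$ by $a_{\ell_2}(E)\equiv\epsilon_2(\ell_2+1)$. As $\ell_2+1$ is a unit, either copy of $S$ induces an isomorphism
\begin{equation}\label{Phi}
\Z_p[S]/\cI\cong\Phi/\cI .
\end{equation}
The algebra $\TT$ acts on $\Phi_\m$. So \eqref{xi} and \eqref{Phi} provide a homomorphism
\[
\phi\colon\TT\to\Z/p^k,\qquad T_\ell\mapsto a_\ell(E).
\]

\subsubsection{Lifting to characteristic zero.}

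\begin{lemma}\label{cotangent}
The module $\Omega=\Omega_{\TT/\Z_p}\otimes_{\TT,\phi}\Z/p^k$ has length $O(1)$.
\end{lemma}

\begin{proof}
By \cite{Car} there is a representation $\varrho_\TT\colon G_\Q\to\mathrm{GL}_2(\TT)$ with cyclotomic determinant and $\phi\circ\varrho_\TT\cong E[p^k]$. Every eigenform of $\TT$ is ordinary at $p$, since $\overline\varrho$ is reducible at $p$. It is Steinberg at $\ell_i$ with sign $\epsilon_i$, since $\ell_i\not\equiv-1\pmod p$. Diagonalize an element of inertia at $p$, respectively a Frobenius at $\ell_i$, whose eigenvalues are distinct modulo $p$. As $\TT$ is reduced, $\varrho_\TT$ becomes upper triangular on the corresponding decomposition group. At $p$ its quotient character is unramified. At $\ell_i$ its diagonal characters take values in $\Z_p^\times$.

A homomorphism $\Omega\to\Z/p^j$ gives a first order deformation of $E[p^j]$, and hence a class in $\rH^1(G_{\Q,\Sigma_0\cup\Sigma_k},\mathrm{ad}^0T/p^j)$. This assignment is injective, because $\TT$ is generated by traces. Taking $j=1$ bounds the number of generators of $\Omega$.

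Suppose that the exponent of $\Omega$ is unbounded along $\mathfrak U$. Then there are surjections $\Omega\to\Z/p^{j_k}$ with $j_k\to\infty$. The associated classes are non-zero modulo $p$, so they define a non-zero $x\in\pH^1_\Sigma(A)$. It is ordinary at $\bl_1$ and $\bl_2$.

At $p$, the class $x$ comes from the upper triangular subrepresentation of $A$, and its diagonal part $\psi\in\rH^1(\Q_p,\Q_p)$ is unramified. This subrepresentation is the extension of $\Q_p$ by $\Q_p(1)$ given by a non-zero multiple of $q_E$. Hence $\psi(q_E)=0$, which forces $\psi=0$. So $\loc_px$ comes from $\rH^1(\Q_p,\Q_p(1))=\rH^1_g(\Q_p,\Q_p(1))$, and it lies in $\rH^1_f$ by \eqref{generic}. This contradicts Proposition \ref{choice}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
By Lemma \ref{cotangent}, the length of $\Omega$ equals a constant $C$ for almost all $k$. Take $k>2C$ and write $\TT=\Z_p[X_1,\dots,X_d]/\mathfrak J$ with $\phi(X_i)=0$. The gradients at $0$ of the elements of $\mathfrak J$ span a submodule of $\Z_p^d$ of colength $C$. Choose $h_1,\dots,h_d\in\mathfrak J$ whose gradients form a basis of it. Then $h_i(0)\equiv0\pmod{p^k}$, and the Jacobian determinant at $0$ has valuation $C$. By Hensel's lemma the $h_i$ have a common zero $a\in p^{k-C}\Z_p^d$.

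Write $h_i=\sum_jh_{ij}(X_j-a_j)$ and put $\mathbf e=\det(h_{ij})$. Then $\mathbf e(a)$ is the Jacobian determinant at $a$. As $k-C>C$, both $\mathbf e(a)$ and $\mathbf e(0)$ have valuation $C$. In particular $\phi(\mathbf e)\ne0$, so $\mathbf e\neq0$ in $\TT$. By Cramer's rule, $\mathbf e\cdot h=h(a)\mathbf e$ in $\TT$ for every polynomial $h$. Since $\TT$ is torsion-free, $h(a)=0$ for all $h\in\mathfrak J$. Evaluation at $a$ therefore defines $\lambda\colon\TT\to\Z_p$ with $\lambda\equiv\phi\pmod{p^{k-C}}$. After scaling $\mathbf e$ by a unit we obtain (2). The isomorphism in (1) is obtained by specializing $\varrho_\TT$.

The level of $g$ divides $N'$ and is divisible by $\ell_1\ell_2$. Let $\ell\mid N$ with $\ell\neq p$. The Swan conductors of $g$ and $E$ at $\ell$ agree, since they depend only on $\overline\varrho$. For large $k$, the congruence shows that the inertia invariants of $T_g$ have rank at most that of the inertia invariants of $T$. So $g$ has the full level at $\ell$. The prime $p$ divides the level because $E[p^{k-C}]$ is not finite flat at $p$ for large $k$.

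Finally, let $\ell\mid N$. If $\ell^2\mid N$, both eigenvalues at $\ell$ vanish. If $\ell\,\|\,N$, both are signs. For $\ell\neq p$ they agree for large $k$, because the traces of Frobenius are $a_\ell\cdot(\ell+1)$. For $\ell=p$ they are determined by the unramified quotient of $\overline\varrho$.
\end{proof}

\subsection{Reciprocity laws}

The following substitute for multiplicity one is a version of Mazur's principle (cf.\ \cite[\S6]{Rib90}).

\begin{lemma}\label{multone}
The kernel of the map $\xi$ in \eqref{xi} has length $O(1)$.
\end{lemma}

\begin{proof}
Consider the $\m$-localized Tate module of the Jacobian of the Shimura curve of level $pN^+\ell_1$ and discriminant $N^-$. Let $H$ be its $(-\epsilon_1)$-eigenspace for the Atkin--Lehner involution at $\ell_1$. The special fibre at $\ell_1$ consists of two copies of $X$, which are exchanged by the involution and cross at $S$. This gives a filtration $H^t\subset H^f\subset H$ with
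\[
H^f/H^t\cong T_p(J)_\m,\qquad H/H^f\cong\Z_p[S]_\m ,
\]
and Frobenius acts on $H/H^f$ by $\epsilon_1$. The monodromy pairing on $\Z_p[S]_\m$ is perfect. Hence $H^t=(\sigma-1)H$ for a generator $\sigma$ of tame inertia.

By \cite{Car}, $G_\Q$ acts on $H$ through the algebra of $2\times2$ matrices over the Hecke algebra. Thus $H/\cI\cong E[p^k]\otimes M$ for a module $M$ with trivial Galois action, and similarly for $T_p(J)/\cI$. In particular $H/\cI$ is unramified at $\ell_1$, so $H^t$ maps to zero in it. We obtain a Frobenius equivariant exact sequence
\[
T_p(J)/\cI\longrightarrow E[p^k]\otimes M\longrightarrow\Z_p[S]/\cI\longrightarrow0 .
\]
The $2\epsilon_1$-eigenspaces show that the length of $M$ is at most half that of $T_p(J)/\cI$. The $\epsilon_1$-eigenspaces show that $M$ surjects onto $\Z_p[S]/\cI$.

By Chebotarev's theorem, the quotient of $T_p(J)$ by the operators $T_\ell-a_\ell(E)$, for $\ell\nmid N'$, does not depend on $\ell_1,\ell_2$. It has rank two, so $T_p(J)/\cI$ has length $2k+O(1)$. Therefore $\Z_p[S]/\cI$ has length at most $k+O(1)$. Since $\xi$ is surjective, the lemma follows.
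\end{proof}

\begin{proof}[Proof of Proposition \ref{recip}]
Choose $x_n'$ as in (R3). For large $n$, let $\mathcal D\in\Z_p[S]/\cI$ be the reduction modulo $\ell_1$ of the divisor
\[
\theta\sum_{\sigma\in\Gal(H_c/K)}\ \sum_{\alpha\in G_n}\chi(\sigma)\eta(\alpha)\,\sigma\alpha x_n ,
\]
where each $\sigma$ is lifted to $G_K$. The primes $\ell_1$ and $\ell_2$ split completely in $H_{cp^n}/K$. By \eqref{kolder}, $\xi(\mathcal D)=\pm\loc_{\ell_1}\cQ=0$. Lemma \ref{multone} then gives $p^{O(1)}\mathcal D=0$.

Put $r=k-C$. The Kummer map, $\pi$, and restriction to inertia give a Hecke equivariant map
\[
J'(K_{\ell_2})\otimes\Z_p\longrightarrow\Hom(I_{\ell_2},T_g/p^r).
\]
It factors through $\Phi/\cI$, because the points of the identity component of the N\'eron model over the maximal unramified extension form a $p$-divisible abelian group. By \eqref{kolder}, (R3) and \eqref{Phi}, the restriction to $I_{\ell_2}$ of $\cQ_g$ modulo $p^r$ is the image of $\pm\mathcal D$. It is killed by $p^{O(1)}$, so it vanishes modulo $p^{r-O(1)}$.
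\end{proof}

\subsection{Cyclotomic Iwasawa theory}

\subsubsection{The main conjecture.}
Let $\Lambda_{\rm cyc}=\Z_p[\![Z]\!]$ be the Iwasawa algebra of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$, with scalars extended when necessary. For a $p$-ordinary newform $h$, let $\cL_h$ be its $p$-adic $L$-function. Let $\mathcal X(h)$ be the dual of its Greenberg Selmer group over $\Q_\infty$, as in \cite[\S2]{Ski}. We use the following theorem of Wan, which extends the work of Kato and Skinner--Urban. See \cite{Xu} for a recent treatment in higher weight.

\begin{theorem}[{\cite[Theorem 4]{Wan}}]\label{wan}
Let $p\ge5$. Let $h$ be a $p$-ordinary newform of level prime to $p$, trivial character, and weight congruent to $2$ modulo $p-1$. Suppose that its residual image contains $\mathrm{SL}_2(\F_p)$. Then $\mathrm{char}\,\mathcal X(h)=(\cL_h)$ in $\Lambda_{\rm cyc}[1/p]$, and the same holds for the imprimitive Selmer groups and $L$-functions.
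\end{theorem}

\begin{corollary}\label{mc}
For $h=g\otimes\chi_j$, the element $\cL_h$ divides $\mathrm{char}\,\mathcal X(h)$ in $\Lambda_{\rm cyc}[1/p]$.
\end{corollary}

\begin{proof}
We adapt Skinner's argument. A superscript $*$ means that we remove the Euler factors and local conditions at the primes $\ell\ne p$ dividing the level of $h$. By \cite[\S\S1 and 3]{Ski}, for each $r$ the Hida family of $h$ contains a newform $h_r$ as in Theorem \ref{wan} such that
\[
\big(\mathrm{Fitt}\,\mathcal X^*(h),p^r\big)=\big(\mathrm{char}\,\mathcal X^*(h_r),p^r\big),\qquad(\cL_h^*,p^r)=(\cL_{h_r}^*,p^r).
\]
The ramification hypothesis of \cite{Ski} is not used for these equalities.

We have $\cL_h^*\neq0$ by \cite{Roh}. Let $\mu$ be its $\mu$-invariant. For $r>\mu$ this is also the $\mu$-invariant of $\cL^*_{h_r}$, so Theorem \ref{wan} gives $p^\mu\mathrm{char}\,\mathcal X^*(h_r)\subset(\cL_{h_r}^*)$. Hence $p^\mu\mathrm{Fitt}\,\mathcal X^*(h)\subset(\cL_h^*,p^r)$ for all large $r$, and so it is contained in $(\cL_h^*)$. Thus $\cL_h^*$ divides $\mathrm{char}\,\mathcal X^*(h)$ away from $p$. The latter divides the product of $\mathrm{char}\,\mathcal X(h)$ and the removed Euler factors \cite[\S2.3]{Ski}, which proves the claim.
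\end{proof}

\subsubsection{Central values.}
Write $2\pi i\,g(z)dz=\Omega^+\delta^++\Omega^-\delta^-$, where $\delta^\pm$ is defined over the Hecke field of $g$ and generates the $g$-eigenline of $\rH^1(X_0(N'),\Z_p)^\pm$. As $\m$ is not Eisenstein, $\delta^\pm$ extends to a $\Z_p$-valued modular symbol. With $\mathfrak g(\chi_j)$ the Gauss sum, put
\[
L_j=\mathfrak g(\chi_j)\,L(g\otimes\chi_j,1)\big/\Omega^{\chi_j(-1)}\in\Z_p .
\]
Let $t_i$ be the largest integer for which $T_g/p^{t_i}$ is unramified at $\ell_i$. It is at least $k-C$, so it is not bounded.

\begin{proposition}\label{Lvalue}
We have $v(L_1)+v(L_2)\le t_1+t_2+O(1)$. In particular $L_1L_2\ne0$.
\end{proposition}

\begin{proof}
Fix $j$ and put $h=g\otimes\chi_j$. Let $t(h)$ be the sum of the $t_i$ with $a_{\ell_i}(h)=+1$. Since $\chi_1\chi_2(\ell_i)=-1$, it suffices to prove that $v(L_j)\le t(h)+O(1)$. Normalize $\cL_h\in\Lambda_{\rm cyc}$ by constructing it from the symbol $\delta^{\chi_j(-1)}$, and let $\mu$ be its $\mu$-invariant. Put $d=1$ if $a_p(h)=1$, and $d=0$ otherwise.

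\smallskip\noindent\emph{Step 1: the leading term.}
We have $\cL_h=Z^d\cL_1$ with $\cL_1\in\Lambda_{\rm cyc}$. If $d=0$, then $\cL_1(0)$ is a unit times $L_j$. If $d=1$, then by Greenberg--Stevens \cite{GS} it is a unit times
\[
p^{-1}\,\frac{\log_pq_g}{\ord q_g}\,L_j .
\]
By Proposition \ref{lift}, $q_g$ is a unit power of $q_E$ modulo $p^{k-C}$-th powers, and $\log_pq_E\neq0$ by \cite{BDGP}. So in both cases
\begin{equation}\label{step1}
v(L_j)=v(\cL_1(0))+O(1).
\end{equation}

\smallskip\noindent\emph{Step 2: $\mu=O(1)$.}
Let $\delta_E^\pm$ be fixed non-zero integral modular symbols of $E$, viewed as functions on $\Q$. The symbol
\[
x\mapsto\delta_E^\pm(x)-\epsilon_1\delta_E^\pm(\ell_1x)-\epsilon_2\delta_E^\pm(\ell_2x)+\epsilon_1\epsilon_2\delta_E^\pm(\ell_1\ell_2x)
\]
has level $N'$. Modulo $p^{k-C}$ it has the eigenvalues of $g$ for all Hecke operators, including the $U_\ell$.

Since $p\,\|\,N'$ and $\overline\varrho$ is irreducible, ordinary and $p$-distinguished, the module $\rH_1(X_0(N'),\Z_p)^\pm$ is cyclic over the full Hecke algebra after localizing at the maximal ideal of $g$ \cite[Theorem 2.1(ii)]{Wil}. So the symbol above is congruent to a multiple of $\delta^\pm$. Hence a $\Z_p$-multiple of $\cL_h$ is congruent modulo $p^{k-C}$ to the $p$-adic $L$-function of $E\otimes\chi_j$ times two factors $1\pm\gamma$, where $\gamma\in\Gal(\Q_\infty/\Q)$ is non-trivial. These factors are non-zero modulo $p$. That $L$-function is non-zero \cite{Roh} and independent of $k$. So its $\mu$-invariant bounds $\mu$ for large $k$.

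\smallskip\noindent\emph{Step 3: descent.}
Put $M_h=T_h\otimes\Q_p/\Z_p$, and let $M_h^-$ be its unramified quotient at $p$. The strict Selmer group over $\Q_\infty$ consists of the classes that are unramified outside $p$ and trivial in $\rH^1(\Q_{\infty,p},M_h^-)$. The quotient of the Greenberg Selmer group by it embeds in $(\Q_p/\Z_p)^d$, with trivial Galois action. Let $\mathcal S\subset\rH^1(\Q,M_h)$ be the Galois invariants of the strict Selmer group, and let $\mathcal F$ be the characteristic series of the dual of the strict Selmer group. By Corollary \ref{mc}, $p^{-\mu}\cL_1$ divides $\mathcal F$. Therefore
\begin{equation}\label{step3}
v(\cL_1(0))\le\mu+v(\mathcal F(0))\le\mu+\mathrm{length}\,\mathcal S .
\end{equation}

\smallskip\noindent\emph{Step 4: $\mathrm{length}\,\mathcal S\le t(h)+O(1)$.}
At $\ell_i$, choose a basis $f_1,f_2$ of $T_h$ on which Frobenius acts by $a_{\ell_i}(h)\cdot\mathrm{diag}(\ell_i,1)$. The inertia invariants of $M_h$ are
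\[
(\Q_p/\Z_p)f_1\oplus(p^{-t_i}\Z_p/\Z_p)f_2 .
\]
So $\rH^1_{\rm ur}(\Q_{\ell_i},M_h)$ has length $t_i$ if $a_{\ell_i}(h)=1$, and vanishes otherwise. It thus suffices to bound the subgroup $\mathcal S_0\subset\mathcal S$ of classes that are trivial in both groups $\rH^1(\Q_{\ell_i},M_h)$.

For $r\le k-C$ we have $\rH^1(\Q,M_h)[p^r]=\rH^1(\Q,E[p^r]\otimes\chi_j)$. In particular $\mathcal S_0[p]$ has bounded order. Suppose that the exponent of $\mathcal S_0$ is unbounded along $\mathfrak U$. Elements of exact order $p^{r_k}$, with $r_k\le k-C$ tending to infinity, then define a non-zero $x\in\pH^1_\Sigma(V_j)$. We determine its local behaviour.

The image of $\loc_px$ in the cohomology of the unramified quotient is zero if $d=0$. If $d=1$ it is a multiple of $\log_p$ that vanishes on $q_E$, so it is again zero. Hence $\loc_px\in\rH^1_f$. The kernel of $\rH^1(\Q_{\ell_i},M_h[p^r])\to\rH^1(\Q_{\ell_i},M_h)$ is the image of $\rH^0(\Q_{\ell_i},M_h)$ under the connecting map. It is represented by cocycles with values in the line of $f_1$. Hence $x$ is ordinary at $\bl_1$ and $\bl_2$.

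By Proposition \ref{choice}(1), $\Sel$ maps isomorphically onto the sum of the unramified lines of $W$ at $\bl_1$ and $\bl_2$. Pairing $x$ with $\Sel$ shows that $x$ is unramified at both ultraprimes. So $x$ lies in $\Sel$. Being also ordinary, it is trivial at both. Thus $x=0$, a contradiction.

\smallskip
Steps 2 and 4, combined with \eqref{step1} and \eqref{step3}, prove the proposition.
\end{proof}

\subsection{Comparison of periods}

It remains to cancel the unbounded term $t_1+t_2$ in Proposition \ref{Lvalue}.

\begin{lemma}\label{degree}
We have $v(\delta^+\cup\delta^-)\ge t_1+t_2-C$.
\end{lemma}

\begin{proof}
Let $H=T_p(J_0(N'))_\m$. Let $y\mapsto\bar y$ be its projection onto the localized character group $\mathscr X$ at $\ell_1$, and let $\sigma$ generate tame inertia at $\ell_1$. Up to a unit, the monodromy pairing is
\[
\langle\bar y,\bar y'\rangle=\langle(\sigma-1)y,y'\rangle_{\rm Weil}.
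\]
It is perfect, as in the proof of Lemma \ref{multone}. So $\sigma-1$ identifies $\mathscr X$ with a saturated submodule of $H$.

The $g$-eigenspace of $H$ is isomorphic to $T_g$. It has a basis $f_1,f_2$ with $(\sigma-1)f_2=p^{t_1}f_1$. Hence $\bar f_2=p^{t_1}x$ for a $g$-eigenvector $x\in\mathscr X$. By Poincar\'e duality,
\[
v(\delta^+\cup\delta^-)=v\big(\langle f_1,f_2\rangle_{\rm Weil}\big)=t_1+v\big(\langle x,x\rangle\big).
\]

By Ribet's theorem \cite[Theorem 4.1]{Rib90}, the kernel of the two degeneracy maps at $\ell_2$ on $\mathscr X$ is the localized character group of $J''$ at $\ell_2$. This identification respects Hecke operators and monodromy pairings. The kernel contains $x$, because $g$ is new. Lift $x$ to $y\in T_p(J'')_\m$, and let $\sigma'$ generate tame inertia at $\ell_2$. The element $\mathbf ey$ lifts $p^Cx$. It lies in the $g$-eigenspace, which is again isomorphic to $T_g$, so $(\sigma'-1)\mathbf ey$ is divisible by $p^{t_2}$. Therefore
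\[
C+v\big(\langle x,x\rangle\big)=v\big(\langle(\sigma'-1)\mathbf ey,y\rangle_{\rm Weil}\big)\ge t_2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
We have $v(\langle z_\pi,z_\pi\rangle)\le3C$.
\end{lemma}

\begin{proof}
Write $z_\pi=p^az_0$, where $z_0$ generates the $g$-eigenline of $\Z_p[S']_\m$. The pairing on $\Z_p[S']_\m$ is perfect, so there is $y$ with $\langle y,z_0\rangle=1$. Then $\mathbf ey\in\Z_pz_0$ and $\langle\mathbf ey,z_0\rangle=p^C$. This gives $v(\langle z_0,z_0\rangle)\le C$.

The image under $\pi$ of the toric part of $T_p(J')$ at $p$ is $p^a\Z_p(1)$. Choose $y'\in T_p(J')_\m$ such that $\pi(y')$ generates $\Z_p(1)\subset T_g$. Then $\mathbf ey'$ lies in the $g$-eigenspace, on which $\pi$ is injective. The toric part meets this eigenspace in a saturated line mapping to $\Z_p(1)$. This line is therefore the full preimage of $\Z_p(1)$ in the eigenspace, and it contains $\mathbf ey'$. Since $\pi(\mathbf ey')=p^C\pi(y')$, we get $a\le C$.
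\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
We have $L(g/K,\chi,s)=L(g\otimes\chi_1,s)L(g\otimes\chi_2,s)$. The characters $\chi_1,\chi_2$ have opposite parities, and $|\mathfrak g(\chi_1)\mathfrak g(\chi_2)|=c\sqrt{|D_K|}$. Moreover, $8\pi^2(g,g)=|2\,\Omega^+\Omega^-\,\delta^+\cup\delta^-|$. As $\chi$ is real, \eqref{gross} becomes the following identity in the Hecke field of $g$:
\[
L_1L_2=\pm2\,(\delta^+\cup\delta^-)\cdot\frac{\mathcal P_\chi(z)^2}{\langle z,z\rangle}.
\]
The last ratio is invariant under scaling $z$, so we may take $z=z_\pi$. Proposition \ref{Lvalue} and Lemmas \ref{degree} and \ref{norm} give
\[
2\,v\big(\mathcal P_\chi(z_\pi)\big)\le\big(t_1+t_2+O(1)\big)-(t_1+t_2-C)+3C=O(1).
\]
Finally, $a_{\ell_0}(g)-\ell_0-1$ is a unit and $\ord(q_g)\in\Z_p$. So Proposition \ref{resformula} yields $v(b)\le v(\mathcal P_\chi(z_\pi))=O(1)$.
\end{proof}

\begin{thebibliography}{BDGP96}

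\bibitem[BDGP96]{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert, \emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. 124 (1996).

\bibitem[BD96]{BD96} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. 126 (1996).

\bibitem[BD97]{BD97} M.~Bertolini and H.~Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, with an appendix by B.~Edixhoven, Ann. of Math. 146 (1997).

\bibitem[BD05]{BD05} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. 162 (2005).

\bibitem[BPR13]{BPR} Y.~Bilu, P.~Parent and M.~Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).

\bibitem[BCK21]{BCK} A.~Burungale, F.~Castella and C.-H.~Kim, \emph{A proof of Perrin-Riou's Heegner point main conjecture}, Algebra Number Theory 15 (2021).

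\bibitem[CST14]{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014).

\bibitem[Car94]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem[Cas24]{Cas} F.~Castella, \emph{Exceptional zeros for Heegner points and $p$-converse to the theorem of Gross--Zagier and Kolyvagin}, arXiv:2409.01360.

\bibitem[CH22]{CH} F.~Castella and M.-L.~Hsieh, \emph{On the nonvanishing of generalised Kato classes for elliptic curves of rank 2}, Forum Math. Sigma 10 (2022).

\bibitem[DF23]{DF} H.~Darmon and M.~Fornea, \emph{Mock plectic points}, arXiv:2310.16758.

\bibitem[DD10]{DD} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. 172 (2010).

\bibitem[FKP21]{FKP} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021).

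\bibitem[For26]{For} M.~Fornea, \emph{Plectic Heegner classes}, arXiv:2603.28327.

\bibitem[FG23]{FG} M.~Fornea and L.~Gehrmann, \emph{Iwasawa theory and mock plectic points}, arXiv preprint, November 2023.

\bibitem[GS93]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).

\bibitem[Gro91]{Gro} B.~Gross, \emph{Kolyvagin's work on modular elliptic curves}, in: $L$-functions and arithmetic, LMS Lecture Note Ser. 153 (1991).

\bibitem[Kha03]{Kha} C.~Khare, \emph{On isomorphisms between deformation rings and Hecke rings}, Invent. Math. 154 (2003).

\bibitem[MS21]{MS} J.~Manning and J.~Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021).

\bibitem[Maz78]{Maz} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem[Nek07]{Nek} J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in: $L$-functions and Galois representations, LMS Lecture Note Ser. 320 (2007).

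\bibitem[NT23]{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[OAI26]{OAI} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint (2026), github.com/openai/math.

\bibitem[PW11]{PW} R.~Pollack and T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. 147 (2011).

\bibitem[Rib84]{Rib84} K.~Ribet, \emph{Congruence relations between modular forms}, Proc. ICM Warsaw 1983 (1984).

\bibitem[Rib90]{Rib90} K.~Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem[RT97]{RT} K.~Ribet and S.~Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).

\bibitem[Roh88]{Roh} D.~Rohrlich, \emph{$L$-functions and division towers}, Math. Ann. 281 (1988).

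\bibitem[Ser72]{Ser} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Ski16]{Ski} C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. 283 (2016).

\bibitem[SZ14]{SZ} C.~Skinner and W.~Zhang, \emph{Indivisibility of Heegner points in the multiplicative case}, arXiv:1407.1099.

\bibitem[Swe20]{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem[Wan15]{Wan} X.~Wan, \emph{The Iwasawa main conjecture for Hilbert modular forms}, Forum Math. Sigma 3 (2015).

\bibitem[Wil95]{Wil} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. 141 (1995).

\bibitem[Xu26]{Xu} R.~Xu, \emph{Zeta elements for $p$-ordinary modular forms over imaginary quadratic fields and applications}, arXiv:2609.38558.

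\bibitem[Zha14]{Zha} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. 2 (2014).

\end{thebibliography}

\end{document}
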